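\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}

\title{A short proof of the reconstruction theorem\\ for infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowler, Carmesin and Postle proved that an infinite matroid with a
tree-decomposition of adhesion 2 is determined by the torsos and by the
behaviour of its circuits near each single end of the tree. We give a short
proof of this theorem, for arbitrary matroids and with the same description
of the circuits and cocircuits.
\end{abstract}

\section{Introduction}

The axioms of Bruhn, Diestel, Kriesell, Pendavingh and Wollan \cite{axioms}
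provide a theory of infinite matroids with minors and duality. Within this
theory, Aigner-Horev, Diestel and Postle \cite{ADP} extended a theorem of
Cunningham and Edmonds \cite{CE} and Seymour \cite{Seymour}: every connected
matroid splits along its 2-separations into a tree of \emph{torsos}, each of
them 3-connected, a circuit or a cocircuit.

When the tree is finite, the matroid is the 2-sum of its torsos. When the tree
contains a ray, the torsos need not determine the matroid, since they do not
say in which ways a circuit may follow that ray forever. Bowler, Carmesin and
Postle showed that nothing else is missing.

\begin{thm}[{\cite[Theorem 1.2]{BCP}}]\label{main_intro}
Every matroid with a tree-decomposition $(T,R)$ of adhesion 2 can be recovered
from $T$, the torsos, and local information at the ends of $T$.
\end{thm}

The precise statement, \cite[Theorem 5.1]{BCP}, lists the circuits and
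cocircuits in terms of these data. It is Theorem~\ref{main} below.

In two cases one bit of information per end is enough. A matroid is
\emph{tame} if no circuit meets a cocircuit in an infinite set. A
tree-decomposition is \emph{planar} if every torso is the cycle matroid of a
finite plane graph whose virtual elements all lie on the outer face.

\begin{cor}[\cite{ubiquity,BCP}]\label{special}
If the matroid is tame or the tree-decomposition is planar, then the matroid is
determined by $T$, the torsos, and the set of ends used by its circuits.
\end{cor}

Bowler and Carmesin \cite{ubiquity} have a simpler argument for tame matroids,
but the only proof of the general theorem known to us is that of \cite{BCP}.
It has two parts, and we shorten both.

The first part classifies the matroids that can be built from a `nice' ray of
matroids. This involves infinite circuit elimination, the matroids constructed
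in \cite{games}, and a verification of matroid axioms for each possible choice
at the end. In its place we prove a dichotomy inside the given matroid: if a
sequence of local circuits and a sequence of local cocircuits along a ray meet
only in the virtual elements of that ray, then exactly one of the two comes from
the matroid. This takes one application of the orthogonality axiom (O2).

The second part passes from rays to trees. It starts from a cocircuit that meets
a would-be circuit just once. From \cite{BCP} we take the idea of minimising
this cocircuit twice, and the operation of cutting off one of its branches
(Sublemma~\ref{prune}). In \cite{BCP} the minimisations are prepared by passing
to minors, finding a binary tree with the help of the ray case, and selecting
branching nodes through an exhaustion by rayless subtrees. The outcome of the
first minimisation is then analysed to make the second possible. We replace
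these steps by a partition of the tree into finite paths, coloured alternately
red and blue. The two minimisations become the same step, performed once for
each colour, and this part of the proof no longer involves the information at
the ends.

We do not reprove the results of \cite{BCP} on the existence of matroids with
prescribed information at the ends, as the reconstruction turns out not to need
them.

Section~\ref{sec:prelims} collects the background. We quote only elementary
facts about matroids and about a single 2-separation. Section~\ref{sec:ray}
contains the dichotomy, and Section~\ref{sec:main} the proof of the theorem and
its corollary.

\section{Preliminaries}\label{sec:prelims}

\subsection{Infinite matroids}

Matroids are as in \cite{axioms}. No assumption is made on the cardinality of
any matroid or tree. The following standard facts, and their duals, hold in
every matroid $M$; see \cite{axioms} and \cite[Sections 2 and 4]{games}.

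\begin{itemize}
\item[(O1)] No circuit meets a cocircuit in exactly one element.
\item[(O2)] If $P\se E(M)$ and $e\in E(M)\sm P$, then $e$ lies in a circuit
included in $P+e$ or in a cocircuit disjoint from $P$.
\item[(F1)] For any distinct elements $x,y$ of a circuit $o$ there is a
cocircuit $b$ with $o\cap b=\{x,y\}$.
\item[(F2)] Every circuit of a minor $M/C\backslash D$ has the form $o\sm C$ for
a circuit $o$ of $M$ disjoint from $D$.
\end{itemize}

We also need a form of the axiom (O3$^*$) of \cite{games}.

\begin{lem}\label{minimal}
Let $Y,Z\se E(M)$ and $e\in Z$. If there is a cocircuit $d$ with $e\in d\se Z$,
then among all such cocircuits there is one for which $d\cap Y$ is minimal under
inclusion.
\end{lem}

\begin{proof}
We prove the dual statement. Extend a base of $(Z-e)\sm Y$ to a base $J$ of
$Z-e$. Then $J$ spans $e$; let $o$ be the unique circuit in $J+e$. For
$y\in (o-e)\cap Y$, the set $J-y$ spans $(Z-e)\sm Y$ and $o-e-y$, but not $e$.
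So no circuit $o'$ with $e\in o'\se Z$ satisfies $o'\cap Y\se (o\cap Y)-y$.
\end{proof}

\subsection{2-separations}

From now on $N$ is a matroid with ground set $E$. A partition $(A,B)$ of $E$
with $|A|,|B|\geq 2$ is a \emph{2-separation} if the union of a base of $A$ and
a base of $B$ can be made independent by removing at most one element. The
number of elements to be removed does not depend on the bases, and is the same
in $N^*$ as in $N$ \cite{BW}. A set \emph{crosses} $(A,B)$ if it meets both $A$
and $B$. The next lemma is the usual property of 2-sums. It is vacuous if no
element needs to be removed, since then no circuit crosses.

\begin{lem}[{Switching lemma, \cite[Section 3]{ADP}}]\label{switch}
If circuits $o$ and $o'$ both cross a 2-separation $(A,B)$, then
$(o\cap A)\cup(o'\cap B)$ is a circuit. Dually, the same holds for cocircuits.
\end{lem}

\begin{lem}\label{cross}
If a circuit $o$ and a cocircuit $b$ both cross a 2-separation $(A,B)$, then so
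does $o\cap b$.
\end{lem}

\begin{proof}
Pick $x\in b\cap A$ and $y\in b\cap B$, and by the dual of (F1) a circuit $o'$
with $o'\cap b=\{x,y\}$. The circuit $(o\cap A)\cup(o'\cap B)$ cannot meet $b$
in $y$ alone, so $o\cap b$ meets $A$. By symmetry it meets $B$.
\end{proof}

\subsection{Tree-decompositions and precircuits}

Fix a \emph{tree-decomposition $(T,R)$ of adhesion 2} of $N$. Thus $T$ is a
tree, the possibly empty sets $R_t$ with $t\in V(T)$ partition $E$, and
$(E_{t\to u},E_{u\to t})$ is a 2-separation for each edge $tu$. Here
$E_{t\to u}$ is the union of the $R_s$ over the component of $T-tu$ containing
$u$. A set \emph{crosses $tu$} if it crosses this separation.

For nonempty $X\se E$, let $S_X$ be the smallest subtree containing all nodes
$t$ with $X\cap R_t\neq\emptyset$. Its edges are those that $X$ crosses. Its
nodes are those $t$ for which $X$ is included in no $E_{t\to u}$.

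\begin{dfn}
Give each edge $tu$ a new \emph{virtual element} $e(tu)=e(ut)$. For a node $t$,
let $\pi_t$ be the map on $E$ that fixes each element of $R_t$ and sends all of
$E_{t\to u}$ to $e(tu)$, for each neighbour $u$ of $t$. The \emph{torso} $M(t)$
has ground set $\pi_t(E)$, and its circuits are the sets $\pi_t(o)$, where $o$
is a circuit of $N$ with $t\in S_o$.

A \emph{precircuit} $(S,c)$ consists of a subtree $S$ of $T$ and, for each
$t\in S$, a circuit $c(t)$ of $M(t)$ whose virtual elements are exactly those of
the edges of $S$ at $t$. Its \emph{underlying set} is
$\bigcup_{t\in S}(c(t)\cap R_t)$. \emph{Precocircuits} are defined in the same
way from cocircuits of the torsos.
\end{dfn}

If $N$ is disconnected, there may be edges of $T$ that no circuit crosses. By
(F1) and its dual, these are also the edges that no cocircuit crosses. Their
virtual elements are coloops in both torsos, and occur in no precircuit or
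precocircuit with nonempty underlying set. We therefore omit them from the
torsos.

For connected $N$ the next lemma is proved in \cite{ADP}. To cover all $N$ we
include a proof, which realises the torso as a minor, as is done in
\cite[Section 2.4]{BCP}.

\begin{lem}\label{torso}
Each $M(t)$ is a matroid. Its cocircuits are the sets $\pi_t(b)$, where $b$ is a
cocircuit of $N$ with $t\in S_b$.
\end{lem}

\begin{proof}
By Lemma~\ref{cross} and (O1), any circuit $o$ and cocircuit $b$ of $N$ with
$t\in S_o\cap S_b$ satisfy
\begin{equation}\label{trace}
\pi_t(o)\cap\pi_t(b)=\pi_t(o\cap b)\qquad\text{and}\qquad
|\pi_t(o\cap b)|\neq 1 .
\end{equation}
For each edge $tu$ that some circuit crosses, choose such a circuit $o_u$ and an
element $x_u\in o_u\cap E_{t\to u}$. Contract the rest of $o_u\cap E_{t\to u}$,
and identify $x_u$ with $e(tu)$. Delete all other elements outside $R_t$, and
call the resulting minor $M$.

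Lift a circuit of $M$ to a circuit $o$ of $N$ by (F2). If $o$ meets
$E_{t\to u}$, it does so within $o_u$, and hence crosses $tu$. Then
$(o\cap E_{t\to u})\cup(o_u\cap E_{u\to t})$ is a circuit included in $o_u$, so
$x_u\in o$. Thus $t\in S_o$ and the given circuit is $\pi_t(o)$.

Next lift a cocircuit of $M$ to a cocircuit $b$ of $N$ avoiding the contracted
elements. If $b$ meets $E_{t\to u}$, then it crosses $tu$, as otherwise it would
meet $o_u$ just in $x_u$. So $x_u\in b$ by Lemma~\ref{cross}. Thus $t\in S_b$
and the given cocircuit is $\pi_t(b)$.

Conversely, let $o$ be any circuit of $N$ with $t\in S_o$. By \eqref{trace} and
(O2), the set $\pi_t(o)$ includes a circuit $\pi_t(o')$ of $M$. If the inclusion
is proper, pick $x,y\in o$ such that $\pi_t(o')$ contains $\pi_t(x)$ but not
$\pi_t(y)$, and a cocircuit $b$ with $o\cap b=\{x,y\}$. By \eqref{trace} for $o$
and $b$, the set $\pi_t(b)$ meets $\pi_t(o')$ just once, contrary to
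\eqref{trace} for $o'$ and $b$. So $\pi_t(o)$ is a circuit of $M$. The same
argument applies to cocircuits. Hence $M=M(t)$, with the stated cocircuits.
\end{proof}

So the torsos of $N^*$ are the duals of those of $N$. Every circuit $o$ of $N$
is the underlying set of its \emph{canonical precircuit}
$(S_o,t\mapsto\pi_t(o))$, and likewise for cocircuits. A circuit or cocircuit
$X$ \emph{uses} an end of $T$ if $S_X$ contains a ray of that end.

\section{Circuits and cocircuits along a ray}\label{sec:ray}

In this section we fix an end $\omega$ of $T$ and a ray $t_0t_1t_2\ldots$ in it,
and write $e_i=e(t_{i-1}t_i)$.

\begin{dfn}
A \emph{thread} $c$ at $\omega$ assigns to all but finitely many of the $t_i$ a
circuit $c(t_i)$ of $M(t_i)$ containing $e_i$ and $e_{i+1}$. We identify threads
that differ at only finitely many nodes, so the choice of the ray does not
matter. A precircuit $(S,c)$ has a thread at each end of $S$. A thread is
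\emph{realised} if it is a thread of the canonical precircuit of a circuit of
$N$. \emph{Cothreads}, and realised cothreads, are defined dually.

For a thread $c$ and a cothread $d$ at $\omega$, write $c\sim d$ if
$c(t_i)\cap d(t_i)=\{e_i,e_{i+1}\}$ for all large $i$. We then call $c$ and $d$
\emph{partners}. Let $\simeq$ be the equivalence relation that $\sim$ generates
on the disjoint union of the threads and the cothreads at $\omega$.
\end{dfn}

By (F1) and its dual, every thread and every cothread has a partner.

\begin{lem}\label{dichotomy}
If $c\sim d$, then exactly one of $c$ and $d$ is realised.
\end{lem}

\begin{proof}
Passing to a tail of the ray, assume that $c(t_i)\cap d(t_i)=\{e_i,e_{i+1}\}$
for all $i\geq 1$.

Suppose that a circuit $o$ realises $c$ and a cocircuit $b$ realises $d$.
Passing to a further tail, assume that $\pi_{t_i}(o)=c(t_i)$ and
$\pi_{t_i}(b)=d(t_i)$ for all $i\geq1$. By Lemma~\ref{cross} there is some
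$x\in o\cap b\cap E_{t_0\to t_1}$. Let $t_i$ be the node of the ray nearest to
the node whose part contains $x$. Then $i\geq 1$, and $\pi_{t_i}(x)$ is a third
element of $c(t_i)\cap d(t_i)$, a contradiction.

To see that one of them is realised, extend $c(t_i)\sm d(t_i)$ to a base $P_i$
of the hyperplane of $M(t_i)$ complementary to $d(t_i)$, for each $i\geq1$. Then
\begin{enumerate}
\item[(a)] $c(t_i)$ is the only circuit of $M(t_i)$ in $P_i+e_i+e_{i+1}$, since
$P_i+e_i$ is independent;
\item[(b)] $d(t_i)$ is the only cocircuit of $M(t_i)$ disjoint from $P_i$, since
$P_i$ spans its complement.
\end{enumerate}
Choose a circuit $o_0$ of $N$ crossing $t_0t_1$, for instance one with image
$c(t_1)$. Put $I=o_0\cap E_{t_1\to t_0}$, pick $e\in I$, and apply (O2) in $N$
to $e$ and
\[
P=(I-e)\cup\bigcup_{i\geq1}\pi_{t_i}^{-1}(P_i).
\]

Suppose first that we get a circuit $o$ with $e\in o\se P+e$. As $I$ is
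independent, $o$ crosses $t_0t_1$. Whenever $o$ crosses $t_{i-1}t_i$, we have
$\pi_{t_i}(o)=c(t_i)$ by (a), and so $o$ crosses $t_it_{i+1}$ too. By induction
$o$ realises $c$.

Otherwise we get a cocircuit $b$ containing $e$ and disjoint from $P$. As $b$
cannot meet $o_0$ in $e$ alone, it crosses $t_0t_1$. The same induction, with
(b) in place of (a), shows that $b$ realises $d$.
\end{proof}

We can now describe the local information. Let $\Phi(\omega)$ be the set of
threads at $\omega$ that are $\simeq$-equivalent to a realised thread. Let
$\Phi^*(\omega)$ be the set of cothreads at $\omega$ that are
$\simeq$-equivalent to no thread in $\Phi(\omega)$.

\begin{cor}\label{realised}
$\Phi(\omega)$ is the set of realised threads at $\omega$, and $\Phi^*(\omega)$
is the set of realised cothreads at $\omega$.
\end{cor}

\begin{proof}
By Lemma~\ref{dichotomy}, the realised threads and the unrealised cothreads
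together form a set closed under $\sim$, and hence under $\simeq$. So every
thread in $\Phi(\omega)$ is realised, and every realised cothread is in
$\Phi^*(\omega)$. An unrealised cothread has a realised partner, so it is not in
$\Phi^*(\omega)$.
\end{proof}

\begin{rem}
In \cite{BCP} these notions are introduced for nice rays, and are phrased in
terms of the `prolonged' circuits and cocircuits of the ray of torsos. Threads
and cothreads are the tails of these. The relation $\sim$ depends only on the
tails, so the equivalence classes, and with them $\Phi$ and $\Phi^*$, are the
same in both formulations. Working with tails makes niceness unnecessary.
\end{rem}

\section{Proof of the main result}\label{sec:main}

A precircuit $(S,c)$ is a \emph{$\Phi$-precircuit} if its thread at each end
$\omega$ of $S$ lies in $\Phi(\omega)$. The \emph{$\Phi$-circuits} are the
minimal sets among the nonempty underlying sets of $\Phi$-precircuits. Dually,
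$\Phi^*$ gives rise to \emph{$\Phi^*$-precocircuits} and
\emph{$\Phi^*$-cocircuits}. All of these depend only on $T$, the torsos and the
sets $\Phi(\omega)$. The following is the precise form of
Theorem~\ref{main_intro}; in the language of \cite{BCP}, it says that $N$ is the
$\Phi$-matroid of its tree of torsos.

\begin{thm}\label{main}
The circuits of $N$ are exactly the $\Phi$-circuits, and the cocircuits of $N$
are exactly the $\Phi^*$-cocircuits.
\end{thm}

We deduce this from a lemma about arbitrary precircuits.

\begin{lem}\label{key}
Let $(S,c)$ be a precircuit with underlying set $w$. If some cocircuit of $N$
meets $w$ in a single element $e$, then there is a cocircuit $d$ of $N$ with
$d\cap w=\{e\}$ such that $S\cap S_d$ is a ray.
\end{lem}

\begin{proof}[Proof that Lemma~\ref{key} implies Theorem~\ref{main}]
Let $(S,c)$ be a $\Phi$-precircuit with underlying set $w$, and let $e\in w$. By
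Corollary~\ref{realised}, all threads of $(S,c)$ are realised. Suppose that $w$
includes no circuit. Then by (O2) some cocircuit meets $w$ just in $e$, so we
may take $d$ as in Lemma~\ref{key}. At each node $t$ of the ray $S\cap S_d$ with
$e\notin R_t$, the set $c(t)\cap\pi_t(d)$ consists of the virtual elements of
the edges of this ray at $t$. So the thread of $(S,c)$ along the ray is a
partner of the cothread realised by $d$, contrary to Lemma~\ref{dichotomy}.

Thus every nonempty underlying set of a $\Phi$-precircuit includes a circuit.
Every circuit is itself such a set, by way of its canonical precircuit. Hence
the minimal such sets are the circuits. By Corollary~\ref{realised}, the
$\Phi^*$-precocircuits are the precocircuits all of whose cothreads are
realised. So the same argument in $N^*$ gives the statement about cocircuits.
\end{proof}

It remains to prove Lemma~\ref{key}, so let $(S,c)$, $w$ and $e$ be as in its
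statement. Root $T$ at the node $r$ with $e\in R_r$, and think of $T$ as growing
upwards. Note that $r\in S$. Let $E_t$ be the union of the parts at or above the
node $t$. For $t\neq r$ let $p_t$ be the virtual element of the edge from $t$ to
its parent, and put $p_r=e$. The sets
\[
A_t=E_t\sm\bigcup\{E_u\mid u\text{ is a child of }t\text{ in }S\}
\qquad(t\in S)
\]
partition $E$, and $w\cap A_t=c(t)\cap R_t$.

Call a cocircuit $d$ of $N$ a \emph{witness} if $d\cap w=\{e\}$, and put
$F_d=S\cap S_d$. This tree consists of the nodes $t\in S$ for which $d$ meets
$A_t$, together with all nodes below them. For $t\in F_d$ we have
\[
c(t)\cap\pi_t(d)=\{p_t\}\cup\{p_u\mid u\text{ is a child of }t\text{ in }F_d\}.
\]
So by (O1) in $M(t)$, \emph{every node of $F_d$ has a child in $F_d$}. We are
looking for a witness for which no node has two.

At a single node we can remove a second child, at the price of changing the
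witness at that node.

\begin{sublem}\label{prune}
Let $d$ be a witness, and let $u$ and $v$ be distinct children of $t$ in $F_d$.
Then there is a witness $d'\se(d\sm E_v)\cup A_t$. In particular,
$F_{d'}\se F_d$.
\end{sublem}

\begin{proof}
By (F1) and Lemma~\ref{torso}, there is a cocircuit $a$ of $N$ with
$\pi_t(a)\cap c(t)=\{p_t,p_u\}$. Then $a\cap E_t\se A_t\cup E_u$. Both $a$ and
$d$ cross $tu$ and, if $t\neq r$, the edge from $t$ to its parent. Applying
Lemma~\ref{switch} at these edges in turn gives the cocircuit
\[
d'=(d\sm E_t)\cup(a\cap A_t)\cup(d\cap E_u).
\]
It is a witness, because $a\cap A_t\cap w$ is $\{e\}$ if $t=r$ and is empty
otherwise.
\end{proof}

Now fix a witness $b$. When a node $t$ of $F_b$ is given a colour, all elements
of $A_t$ receive that colour too.

\begin{sublem}\label{colour}
The nodes of $F_b$ can be coloured red and blue so that, for every witness $d$
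with $F_d\se F_b$ and every $v\in F_d$, the set $d\cap E_v$ has elements of both
colours.
\end{sublem}

\begin{proof}
From each node of $F_b$ there is a finite, possibly trivial, upward path in
$F_b$ to a node $s$ with $b\cap A_s\neq\emptyset$. In round 1, remove such a
path starting at $r$. In each later round, remove from every remaining component
such a path starting at its lowest node. A node of height $n$ is removed by
round $n+1$, so these paths partition the nodes of $F_b$. Colour the paths from
odd rounds red and those from even rounds blue. As the paths are finite, every
upward ray in $F_b$ meets paths of both colours.

Let $d$ and $v$ be given. There is an upward ray in $F_d$ starting at $v$. Let
$L$ be one of our paths that meets this ray, of whichever colour we wish, and
let $t$ be the highest node of $L$ in $F_d$. Then $A_t\se E_v$, so it suffices
to show that $d$ meets $A_t$.

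If it does not, then $\pi_t(d)$ consists only of virtual elements of edges of
$F_d$, and so $\pi_t(d)\se\pi_t(b)$. But $\pi_t(b)$ has a further element. If
$t$ is the top node of $L$, take any element of $\pi_t(b\cap A_t)$, and
otherwise take the virtual element of the next edge of $L$. So one cocircuit of
$M(t)$ is properly included in another, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Colour $F_b$ as in Sublemma~\ref{colour}. For any subtree $F$ of $S$ containing
$r$, the witnesses $d$ with $F_d\se F$ are just the cocircuits $d$ with
\[
e\in d\se\Big(\bigcup_{t\in F}A_t\Big)\sm(w-e).
\]
So by Lemma~\ref{minimal} we can choose, among the witnesses $d$ with
$F_d\se F_b$, a witness $b_1$ whose set of blue elements is minimal. Suppose
that a red node $t$ has two children $u$ and $v$ in $F_{b_1}$. Applying
Sublemma~\ref{prune} to $b_1$ adds only red elements, and it removes
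$b_1\cap E_v$, which contains a blue element. This contradicts the choice of
$b_1$. So no red node has two children in $F_{b_1}$.

Now exchange the colours: among the witnesses $d$ with $F_d\se F_{b_1}$, choose
a witness $b_2$ whose set of red elements is minimal. By the same argument, no
blue node has two children in $F_{b_2}$. Nor does any red node, since
$F_{b_2}\se F_{b_1}$. So every node of $F_{b_2}$ has exactly one child in it,
and $F_{b_2}$ is a ray.
\end{proof}

Theorem~\ref{main} is now proved. We finish with the two special cases; the use
of the outer face is from \cite{BCP}.

\begin{proof}[Proof of Corollary~\ref{special}]
If no circuit uses the end $\omega$, then $\Phi(\omega)$ is empty. So by
Theorem~\ref{main} it suffices to show that if a circuit $o$ uses $\omega$, then
$\Phi(\omega)$ contains every thread at $\omega$. Let $t_0t_1\ldots$ be a ray of
$\omega$ in $S_o$.

Suppose that $N$ is tame. If a cocircuit $b$ used $\omega$, then by
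Lemma~\ref{cross} the set $o\cap b$ would meet $E_{t_{i-1}\to t_i}$ for all
large $i$, and so be infinite. Thus no cothread at $\omega$ is realised, and by
Lemma~\ref{dichotomy} every thread is.

Suppose that the tree-decomposition is planar. For $i\geq1$, consider the block
containing the cycle $\pi_{t_i}(o)$ in the plane graph representing $M(t_i)$.
Its outer face is bounded by a cycle $f(t_i)$, which contains $e_i$ and
$e_{i+1}$. A bond meets a facial cycle in at most two edges, so the thread $f$
is a partner of every cothread at $\omega$. Hence all threads at $\omega$ are
$\simeq$-equivalent, and one of them is realised by $o$.
\end{proof}

\end{document}
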